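\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Lip}{{\rm Lip}}

\title{Stable large deviations and exit times for\\ fully coupled intermittent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
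\maketitle

\begin{abstract}
We prove a sample path large deviation principle, at logarithmic speed, for fully coupled fast-slow systems whose fast dynamics is an intermittent map with a tail index depending on the slow variable. The rate function is explicit and contains a term that has no counterpart for sums of independent variables. We deduce a polynomial Kramers law for exit times. When the tail index is constant we obtain exact asymptotics for deviations requiring any given number of laminar phases, and an exponential limit law for the exit time.
\end{abstract}

\section{Introduction}

This paper concerns the large deviations of deterministic fast-slow systems
\begin{equation}\label{eq:sys}
x_{n+1}=x_n+\eps\,a(x_n,y_n),\qquad y_{n+1}=T_{x_n}(y_n),
\end{equation}
in which $T_x$ is an intermittent map. The coupling goes both ways. In particular, the tail index of a \emph{laminar phase}, the time that an orbit spends near the neutral fixed point, changes with the slow variable. We find the polynomial order of the probability of a general deviation of the slow path, and of the time needed to escape from a stable equilibrium.

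Let us first recall the independent case. Let $(Z_i)$ be centred, i.i.d.\ and bounded below, with $\cP(Z_1>t)\sim ct^{-\alpha}$ and $\alpha>1$. A large sum is caused by one large summand: for $u>0$,
\begin{equation}\label{eq:iid}
\cP(Z_1+\dots+Z_n>un)\sim n\,\cP(Z_1>un),
\end{equation}
see~\cite{Nag} and the references in~\cite{IT}. Rhee, Blanchet and Zwart~\cite{RBZ} extended this to sets of paths that can only be reached with $k$ jumps; the order is then $n^{-k(\alpha-1)}$. Exit times for equations driven by heavy-tailed independent noise are studied in~\cite{IP,WR}.

Imbierski and Terhesiu~\cite{IT} proved a version of~\eqref{eq:iid}, in the stable range of $\alpha$, for heavy-tailed observables of Gibbs-Markov maps. Observables with clusters of extremes are treated in~\cite{FFMT}. For intermittent maps, stable laws appear already for bounded observables~\cite{Gou}. Polynomial upper bounds on their large deviations, and lower bounds showing that the exponent is sharp, are in~\cite{MN,Mel,PS,DGM}; see also~\cite{AMM}. All of these dynamical results concern a fixed map.

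For~\eqref{eq:sys} with uniformly expanding or hyperbolic fast dynamics, large deviation theories were developed by Kifer~\cite{Kif} and by De Simoi and Liverani~\cite{DL}. There the probabilities are exponentially small. With intermittent fast dynamics, averaging was proved in~\cite{KKM17} for skew products. We know of no earlier large deviation principle for~\eqref{eq:sys} in the intermittent case.

We now describe the systems. Let $a:\R^d\times[0,1]\to\R^d$, $b:\R^d\times[0,\frac12]\to\R$ and $\gamma:\R^d\to[\gamma_-,\gamma_+]\subset(0,1)$ be bounded $C^2$ functions with bounded first and second derivatives. The maps $T_x:(0,1]\to(0,1]$ have two full branches.
\begin{itemize}
\item[(T1)] On $(0,\frac12]$, $T_x(y)=y(1+b(x,y)y^{\gamma(x)})$, where $T_x(\frac12)=1$ and $\inf(\gamma b+y\partial_yb)>0$.
\item[(T2)] On $(\frac12,1]$, $T_x$ agrees with an increasing diffeomorphism $[\frac12,1]\to[0,1]$ which is $C^2$ in $(x,y)$ with bounded derivatives, and $T_x'\ge\lambda>1$.
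\end{itemize}
The main example is the family of~\cite{LSV}, with $b=2^{\gamma(x)}$ and right branch $2y-1$. Write $\alpha(x)=1/\gamma(x)$ for the tail index and $\alpha_\pm=1/\gamma_\mp$. Let $\mu_x$ be the absolutely continuous invariant probability measure of $T_x$. The \emph{averaged} and \emph{laminar} vector fields are
\[
\bar a(x)=\int a(x,y)\,d\mu_x(y),\qquad a_0(x)=a(x,0).
\]
They generate flows $\bar\Phi^t$ and $\Phi^t$ respectively (see Lemma~\ref{lem:loglip}). Set
\begin{equation}\label{eq:AH}
A(x,u)=\max_{0\le t\le u}\alpha(\Phi^tx),\qquad
H(x,u)=A(x,u)-1+\log\frac{A(x,u)}{\alpha(\Phi^ux)}.
\end{equation}

Fix a horizon $S>0$. A \emph{schedule} $\sigma$ is a finite, possibly empty, list of intervals $[s_i,t_i]$ with $0\le s_1<t_1\le s_2<\dots<t_k\le S$. Let $\xi=\xi_{x,\sigma}:[0,S]\to\R^d$ be the path from $x$ that follows the laminar flow on these intervals and the averaged flow elsewhere. Define
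\[
\cost(x,\sigma)=\sum_{i:\,t_i<S}H(\xi(s_i),t_i-s_i)+\sum_{i:\,t_i=S}\big(A(\xi(s_i),t_i-s_i)-1\big),
\]
and let $I_x(\xi)=\inf\{\cost(x,\sigma):\xi_{x,\sigma}=\xi\}$ for $\xi\in C([0,S],\R^d)$, with $\inf\emptyset=\infty$.

In the next three theorems $x_0=x$ is fixed, $\cP$ is Lebesgue measure for $y_0$, and $X_\eps$ is the piecewise linear path with $X_\eps(\eps n)=x_n$. The main result is the following; Theorem~\ref{thm:abs} gives an abstract version.

\begin{thm}\label{thm:LDP}
The function $I_x$ has compact level sets, and for every Borel set $\cA\subset C([0,S],\R^d)$,
\[
-\inf_{\cA^\circ}I_x\le\liminf_{\eps\to0}\frac{\log\cP(X_\eps\in\cA)}{\log(1/\eps)}
\le\limsup_{\eps\to0}\frac{\log\cP(X_\eps\in\cA)}{\log(1/\eps)}\le-\inf_{\overline\cA}I_x .
\]
\end{thm}

\begin{rmk}
For constant $\alpha$ each interval costs $\alpha-1$, like a jump in~\cite{RBZ}. In general, a laminar phase has to survive the point of its path where the neutral point is least sticky, and this gives the maximum in~\eqref{eq:AH}. To \emph{end} at a stickier point, the orbit has to follow the unstable curve $y\approx\eps^{\alpha(x)}$, and the expansion along this curve gives the logarithm.

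For instance, take $d=1$, $x=0$, $a(x,y)=1-y$ and $\alpha$ strictly decreasing. The path that is laminar exactly on $[0,t]$ has rate $\alpha(0)-1+\log(\alpha(0)/\alpha(t))$ if $t<S$, but only $\alpha(0)-1$ if $t=S$. (Subdividing the interval adds to the cost.) So the longest deviation is more likely than the shorter ones.
\end{rmk}

When $\gamma$ is constant, $T_x$ may still depend on $x$, and we obtain exact asymptotics. Set
\[
\kappa(x)=\frac{(d\mu_x/dy)(\frac12+)}{T_x'(\frac12+)},\qquad B(x,u)=\gamma\int_0^u b(\Phi^tx,0)\,dt,
\]
and let $\Lambda_x$ be the measure on $(0,\infty)$ with $\Lambda_x((u,\infty))=B(x,u)^{-\alpha}$. Given $(s_i,u_i)_{i\le k}$ with $0<s_1<s_1+u_1<s_2<\dots<s_k<S$, let $\xi$ be the path from $x$ with schedule $[s_i,\min\{s_i+u_i,S\}]$, $i\le k$. Let $\nu_k$ be the image, under $(s_i,u_i)_{i\le k}\mapsto\xi$, of the measure
\[
\pi_k=\prod_{i=1}^k\kappa(\xi(s_i))\,ds_i\,\Lambda_{\xi(s_i)}(du_i).
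\]
Let $\cS_k$ be the set of paths $\xi_{x,\sigma}$ where $\sigma$ has at most $k$ intervals.

\begin{thm}\label{thm:sharp}
Suppose that $\alpha$ is constant. Let $k\ge1$ and let $\cA$ be a Borel set at positive distance from $\cS_{k-1}$. Then
\[
\nu_k(\cA^\circ)\le\liminf_{\eps\to0}\frac{\cP(X_\eps\in\cA)}{\eps^{k(\alpha-1)}}
\le\limsup_{\eps\to0}\frac{\cP(X_\eps\in\cA)}{\eps^{k(\alpha-1)}}\le\nu_k(\overline\cA)<\infty .
\]
\end{thm}

Next, let $x_*$ be an asymptotically stable equilibrium of $\bar a$. Let $D\ni x_*$ be a bounded open set such that $\bar\Phi^tD\subset D$ for $t\ge0$ and $\overline D$ lies in the basin of $x_*$. Let $\tau_\eps=\inf\{t:X_\eps(t)\notin D\}$. Denote by $V$ the infimum of $\cost(x_*,\sigma)$, over all horizons $S$ and schedules $\sigma$ with $\xi_{x_*,\sigma}(S)\notin D$. Define $V'$ in the same way with $\overline D$ in place of $D$.

\begin{thm}\label{thm:exit}
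Let $x\in D$.
\begin{itemize}
\item[(i)] Suppose that every laminar trajectory starting in $\overline D$ leaves $\overline D$. Then $\cP(\eps^{-V+\eta}\le\tau_\eps\le\eps^{-V'-\eta})\to1$ for every $\eta>0$.
\item[(ii)] Suppose that $\alpha$ is constant, and that $\inf\{u:\Phi^ux_*\notin D\}$ and $\inf\{u:\Phi^ux_*\notin\overline D\}$ have the same finite value $u_*$. Then $\eps^{\alpha-1}\tau_\eps$ converges in distribution to an exponential law with rate $\kappa(x_*)B(x_*,u_*)^{-\alpha}$.
\end{itemize}
\end{thm}

If laminar trajectories coming from $D$ leave $\overline D$ as soon as they meet $\partial D$, then $V=V'$, since the last interval of a schedule can be prolonged slightly. In that case (i) says that $\log\tau_\eps/\log(1/\eps)\to V$ in probability. For example, if $D=(x_-,x_+)\subset\R$ and $a_0>0$ on $\overline D$, then $V=\max_{[x_*,x_+]}\alpha-1$.

Theorem~\ref{thm:sharp} also gives the exact constant in the bounds of~\cite{MN,Mel,PS}.

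\begin{cor}\label{cor:sums}
Let $T$ satisfy (T1) and (T2) with no dependence on $x$, and let $\mu$ be its absolutely continuous invariant probability measure. Let $v:[0,1]\to\R$ be continuous with $\int v\,d\mu=0$ and $v(0)>0$. Write $v_n=\sum_{j<n}v\circ T^j$ and $c_T=\kappa\,(\gamma b(0))^{-\alpha}$. Then for $0<u<1$,
\begin{align*}
\Leb(v_n>uv(0)n)&\sim c_T\,u^{-\alpha}(1-u)\,n^{1-\alpha},\\
\mu(v_n>uv(0)n)&\sim c_T\,u^{-\alpha}\Big(1-u+\frac u{\alpha-1}\Big)\,n^{1-\alpha}.
\end{align*}
\end{cor}

We do not treat several neutral points, parameters $\gamma\ge1$, or the exit problem when the laminar trajectory of $x_*$ is trapped in $\overline D$.

The proofs proceed in four steps.
\begin{enumerate}
\item Show that paths depend continuously on schedules, and that the cost is lower semicontinuous: Section~\ref{sec:sched}.
\item Cut the orbit into cycles, and show that up to any polynomial probability the slow path is determined by the long ones: Subsection~\ref{sub:dec}.
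\item Deduce the three theorems from the law of a single long cycle: Subsections~\ref{sub:LDP}--\ref{sub:exit}.
\item Control the coupled system through a laminar phase of length $1/\eps$, during which the slow variable moves by an amount of order one, and compute the probability of such a phase: Subsection~\ref{sub:int}. This is where $H$ appears.
\end{enumerate}
Step 2 uses the truncation idea of Fuk and Nagaev~\cite{Nag}. The form of Theorem~\ref{thm:sharp} is modelled on~\cite{RBZ,WR}, and the exit arguments follow the schemes of~\cite{FW,IP}. Step 4 uses standard pairs, as in~\cite{Dol,DL}.

\paragraph{Notation}
The relations $p\ll q$ and $p=O(q)$ mean $|p|\le Cq$, and $p\asymp q$ means $p\ll q\ll p$. The constants $C,c>0$ may change from line to line and never depend on $\eps$. We write $\ell=\log(1/\eps)$, and $\|\cdot\|$ for the supremum norm.

\section{Paths in terms of schedules}\label{sec:sched}

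In this section and the next we use only the following properties. The field $a_0$ is bounded and Lipschitz, $\alpha:\R^d\to[\alpha_-,\alpha_+]\subset(1,\infty)$ is Lipschitz, and $\bar a$ is bounded with
\begin{equation}\label{eq:loglip}
|\bar a(x)-\bar a(x')|\le\omega(|x-x'|),\qquad\omega(r)=Cr\big(1+\log^+(1/r)\big).
\end{equation}
Then $A$ and $H$ are Lipschitz on $\R^d\times[0,L]$ for each $L$, and $H\ge A-1\ge\alpha_--1$. Let $E_\sigma$ be the union of the intervals of $\sigma$.

\begin{lemma}\label{lem:cont}
Given $S,\eta>0$ there is $\eta_1>0$ such that, for all $x$ and $\sigma$, a continuous path $X$ with
\[
\sup_{t\le S}\Big|X(t)-x-\int_0^t\big(1_{E_\sigma}a_0(X)+1_{E_\sigma^c}\bar a(X)\big)\Big|\le\eta_1
\]
satisfies $\|X-\xi_{x,\sigma}\|\le\eta$. In particular, $\xi_{x,\sigma}$ is uniformly continuous with respect to the distance $|x-x'|+\Leb(E_\sigma\triangle E_{\sigma'})$.
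\end{lemma}

\begin{proof}
After enlarging the constant in $\omega$, the function $e=|X-\xi_{x,\sigma}|$ satisfies $e(t)\le\eta_1+\int_0^t\omega(e)$. Bihari's inequality gives $\int_{\eta_1}^{e(t)}dr/\omega(r)\le t$, and $\int_0^1dr/\omega(r)=\infty$. The same argument gives uniqueness of the averaged flow.
\end{proof}

\begin{lemma}\label{lem:lsc}
(i) Let $x_n\to x$ and $S_n\to S>0$, and let $\sigma_n$ be schedules on $[0,S_n]$ with $\cost(x_n,\sigma_n)\le R$. Along a subsequence, the paths converge uniformly to some $\xi_{x,\sigma}$ with $\cost(x,\sigma)\le R$. In particular, $I_x$ has compact level sets.

(ii) The cost does not increase if a path is stopped at an earlier time, or restarted at a time outside $E_\sigma$.
\end{lemma}

\begin{proof}
(i) There are at most $R/(\alpha_--1)$ intervals. Pass to a subsequence along which their number is constant and their endpoints converge, and discard those that shrink to a point. The paths converge by Lemma~\ref{lem:cont}. The cost of each remaining interval converges, except that a term $H$ may be replaced in the limit by the smaller term $A-1$.

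(ii) Use $H(x,u)\ge A(x,u)-1\ge A(x,u')-1$ for $u'\le u$.
\end{proof}

\section{Abstract set-up for fast-slow systems}\label{sec:abs}

Consider~\eqref{eq:sys} on $\R^d\times\Omega$, where $\Omega$ is a measurable space and $a$ is bounded. For each small $\eps$ we are given a measurable function $\varphi:\R^d\times\Omega\to\{1,2,\dots\}$ and a class of probability measures on $\R^d\times\Omega$, called \emph{standard}. Each standard measure $\cP$ has a \emph{base point} $x_\cP\in\R^d$.

An orbit is cut into \emph{cycles} by $n_0=0$, $\varphi_{k+1}=\varphi(x_{n_k},y_{n_k})$ and $n_{k+1}=n_k+\varphi_{k+1}$. The $k$-th cycle \emph{starts} at time $\eps n_{k-1}$ and has \emph{duration} $\eps\varphi_k$. Let $\cF_k$ be generated by $\varphi_1,\dots,\varphi_k$, and set
\[
\Delta_k=\sum_{n_{k-1}\le j<n_k}\big(a(x_j,y_j)-\bar a(x_j)\big).
\]
In the hypotheses below, $0<\delta<L$ are arbitrary but fixed, and $\eps$ is small depending on them. All estimates are uniform in the standard measure $\cP$.

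\begin{itemize}
\item[(H1)] We have $\cP(\varphi>m)\le Cm^{-\alpha_-}$ for all $m\ge1$. If $\eps m\le L$, the law of $(x_m,y_m)$ given $\varphi=m$ is standard.
\item[(H2)] (i) We have $|x_j-\Phi^{\eps j}x_\cP|=o(1)$, uniformly over orbits and over $0\le j\le\min\{\varphi,L/\eps\}$.

(ii) Uniformly for $u=\eps m\in[\delta,L]$,
\[
\cP(\varphi>m)=\eps^{A(x_\cP,u)+o(1)},\qquad\cP(\varphi=m)=\eps^{H(x_\cP,u)+2+o(1)}.
\]
\item[(H3)] For each $\eta>0$ there is $q\ge1$ such that, for every $M$ and all $\eps$ small depending on $M$,
\[
\sum_Z\cP(Z)\sup_Z|\Delta_1+\dots+\Delta_q|\le\eta q .
\]
The sum is over the cylinders $Z=\{\varphi_1=m_1,\dots,\varphi_q=m_q\}$ with all $m_i\le M$.
\end{itemize}

By (H1), the law of $(x_{n_k},y_{n_k})$ given $\cF_k$ is standard as long as no cycle has had duration above $L$. We write $\hat x_k$ for its base point. When working on a bounded time interval we take $L$ larger than its length, and stop the orbit after the first cycle of duration above $L$; all later $\varphi_k$ and $\Delta_k$ are set to zero. Then $\cP(\varphi_{k+1}>m\mid\cF_k)\le Cm^{-\alpha_-}$ always, so the $\varphi_k$ are bounded in $L^r$ for $1<r<\alpha_-$.

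The last hypothesis is used only when $\alpha$ is constant, in which case we take $\alpha_-=\alpha$.
\begin{itemize}
\item[(H4)] There are a bounded continuous function $\kappa>0$, a continuous function $B(x,u)\gg u$ increasing in $u$, and weights $0\le p(\cP)\le C$, with the following properties. Write $p_k$ for the weight of the standard measure reached after $k$ cycles, with $p_k=0$ after stopping.

(i) Uniformly for $u\in[\delta,L]$, $\cP(\eps\varphi>u)=\eps^\alpha\big(p(\cP)B(x_\cP,u)^{-\alpha}+o(1)\big)$.

(ii) $\lim_{q\to\infty}\limsup_{\eps\to0}\sup_\cP|\E(p_q-\kappa(x_\cP)\varphi_{q+1})|=0$.
\end{itemize}

\begin{thm}\label{thm:abs}
Let $\cP=\cP_\eps$ be standard measures whose base points converge to $x$. Under (H1)--(H3), the conclusions of Theorems~\ref{thm:LDP} and~\ref{thm:exit}(i) hold. If in addition $\alpha$ is constant and (H4) holds, then so do those of Theorems~\ref{thm:sharp} and~\ref{thm:exit}(ii).
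\end{thm}

\subsection{Strategy of the proof}

Call a cycle \emph{long} if its duration exceeds $\delta$, and \emph{short} otherwise. The long cycles that start before $S$, the last one being cut at $S$, form a random schedule $\sigma_\eps$. We show first that $X_\eps$ is close to the path of $\sigma_\eps$. The law of $\sigma_\eps$ is then found by conditioning on one cycle at a time. The exponent $2$ in (H2)(ii) is absorbed by the $\eps^{-2}$ choices of the start and the end of a long cycle.

Since the measures $\cP_\eps$ in Theorem~\ref{thm:abs} are arbitrary, each estimate that we prove holds uniformly for base points in a compact set, as one sees by passing to subsequences. This allows us to restart it at stopping times.

\subsection{Decomposing the path into long cycles and an averaged part}\label{sub:dec}

\begin{lemma}\label{lem:shadow}
(i) The probability that at least $k$ long cycles start before $S$ is at most $(C_{\delta,S}\,\eps^{\alpha_--1})^k$.

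(ii) Given $S,R,\eta>0$, for all sufficiently small $\delta$ and then all sufficiently small $\eps$,
\[
\cP\big(\|X_\eps-\xi_{x_\cP,\sigma_\eps}\|>\eta\big)\le\eps^R .
\]
\end{lemma}

\begin{proof}
At most $S/\eps+1$ cycles start before $S$, and each is long with conditional probability $O((\eps/\delta)^{\alpha_-})$. This gives (i).

For (ii), fix $\eta_2>0$ and take $q$ from (H3) for $\eta_2$. Group the cycles into consecutive blocks of $q$. At most $2S/(q\eps)$ blocks start before $S$. Let $C_a=\|a\|+\|\bar a\|$. If all $\varphi_k\le M$ in block $l$, let $\zeta_l$ be the supremum of $|\sum_{k\in\text{block}}\Delta_k|$ over the atom of $\cF_{lq}$. Otherwise let $\zeta_l=C_a\sum_{k\in\text{block}}\varphi_k1_{\{\eps\varphi_k\le\delta\}}$. In both cases $\zeta_l$ is $\cF_{lq}$-measurable and bounds the modulus of the sum of the $\Delta_k$ over the short cycles of the block.

By (H1), (H3) and H\"older's inequality, we can fix $M$ so large that, conditionally on $\cF_{(l-1)q}$,
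\[
\E\zeta_l\le2\eta_2q,\qquad\cP(\zeta_l>m)\le C_qm^{-\alpha_-},\qquad0\le\zeta_l\le C_aq\delta/\eps .
\]
Put $p=(\alpha_--1)/2$ and $t=p\eps\ell/(C_aq\delta)$, so that $e^{t\zeta_l}\le\eps^{-p}$. Since $e^z\le1+2z$ on $[0,1]$,
\[
\E(e^{t\zeta_l}\mid\cF_{(l-1)q})\le1+4\eta_2qt+C_q\eps^{-p}t^{\alpha_-}\le1+5\eta_2qt
\]
for small $\eps$. Multiplying over the first $\lfloor2S/(q\eps)\rfloor$ blocks and using Markov's inequality,
\[
\cP\Big(\eps\sum_l\zeta_l>11S\eta_2\Big)\le e^{-S\eta_2t/\eps}=\eps^{pS\eta_2/(C_aq\delta)} .
\]
This is at most $\eps^R$ when $\delta$ is small.

Off this event we bound the defect in Lemma~\ref{lem:cont} for $X=X_\eps$ and $\sigma=\sigma_\eps$. The short cycles of completed blocks contribute at most $11S\eta_2$, and those of the current block at most $C_aq\delta$. Replacing $\eps\sum\bar a(x_j)$ by an integral costs $o(1)$. By (H2)(i), the initial point and each of the at most $S/\delta+1$ long cycles contribute $o(1)$. So the defect is below $\eta_1$ if first $\eta_2$ and then $\delta$ are small.
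\end{proof}

In particular we have averaging: for all fixed $S,\delta,\eta>0$,
\begin{equation}\label{eq:avg}
\cP\Big(\text{no long cycle starts before }S,\ \sup_{t\le S}|X_\eps(t)-\bar\Phi^tx_\cP|\le\eta\Big)\to1 .
\end{equation}

\subsection{Proof of the large deviation principle}\label{sub:LDP}

\begin{proof}[Upper bound]
Let $\cC$ be closed and let $\cC^\eta$ be its closed $\eta$-neighbourhood. Fix $R,\eta>0$ and an integer $k_0>R/(\alpha_--1)$. By Lemmas~\ref{lem:shadow} and~\ref{lem:cont} we can choose $\delta$ so that, off an event of probability $O(\eps^R)$, the schedule $\sigma_\eps$ has fewer than $k_0$ intervals and $\|X_\eps-\xi_{x,\sigma_\eps}\|\le\eta$.

Fix a possible value $\sigma$ of $\sigma_\eps$, with $k<k_0$ intervals. On the event $\{\sigma_\eps=\sigma,\ \|X_\eps-\xi_{x,\sigma}\|\le\eta\}$, for each $i$ a long cycle starts at $s_i$ with base point within $2\eta$ of $\xi_{x,\sigma}(s_i)$. Its duration is $t_i-s_i$ if $t_i<S$, and at least $S-s_i$ if $t_i=S$. Conditioning successively and using (H2)(ii), this event has probability at most
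\[
\eps^{\cost(x,\sigma)+e(\sigma)-Ck_0\eta+o(1)},\qquad
e(\sigma)=\begin{cases}2k-1&\text{if }t_k=S,\\ 2k&\text{otherwise.}\end{cases}
\]
Here $C$ depends only on $S$. The endpoints of $\sigma$ lie in $\eps\Z\cup\{S\}$, so there are $O(\eps^{-e})$ schedules with $e(\sigma)=e$. Hence
\[
\cP(X_\eps\in\cC)\le O(\eps^R)+\eps^{\inf_{\cC^\eta}I_x-Ck_0\eta+o(1)} .
\]
Since $I_x$ has compact level sets, $\inf_{\cC^\eta}I_x\to\inf_\cC I_x$ as $\eta\to0$. Finally let $R\to\infty$.
\end{proof}

For the lower bound we prescribe one long cycle at a time.

\begin{lemma}\label{lem:step}
Let $t\in[0,S]$, $u\in(0,S]$, $0<\delta=\eta<\min\{u,1\}$ and $z=\bar\Phi^tx_\cP$. Let $G$ be the event that the first long cycle starts at a time $\eps n_k\in[t,t+\eta]$, and that $|\hat x_j-\bar\Phi^{\eps n_j}x_\cP|\le\eta$ for all $j\le k$. Let $u_1$ be the duration of this cycle. Then, with $C$ depending only on $S$,
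\[
\cP(G,\ u<u_1\le u+\eta)\ge\eps^{H(z,u)+C\eta+o(1)},\qquad
\cP(G,\ u_1>u)\ge\eps^{A(z,u)-1+C\eta+o(1)} .
\]
\end{lemma}

\begin{proof}
Let $G_k\in\cF_k$ be the event that the first $k$ cycles are short, $\eps n_k\in[t,t+\eta]$, and the condition on the $\hat x_j$ holds for $j\le k$. By~\eqref{eq:avg} with $\delta=\eta/3$, with probability tending to one some cycle starts in $[t,t+\eta/3]$. By (H1) and Markov's inequality, if $c$ is small then the next $c\eta/\eps$ cycles have total duration at most $\eta/2$ with probability at least $\frac12$. Using~\eqref{eq:avg} again, $\sum_k\cP(G_k)\gg\eta/\eps$.

On $G_k$ we have $|\hat x_k-z|\ll\eta$. By (H2)(ii), the conditional probability of $u<\eps\varphi_{k+1}\le u+\eta$ is at least $\eps^{H(z,u)+1+C\eta+o(1)}$, and that of $\eps\varphi_{k+1}>u$ is at least $\eps^{A(z,u)+C\eta+o(1)}$. The resulting events are disjoint for different $k$, so we may sum over $k$.
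\end{proof}

\begin{proof}[Lower bound]
Let $\sigma$ be a schedule with $k$ intervals, and put $t_0=0$. For $i=1,\dots,k$, apply Lemma~\ref{lem:step} with $t=s_i-t_{i-1}$ and $u=t_i-s_i$ to the standard measure reached at the end of the $(i-1)$-th long cycle. Use the first inequality if $t_i<S$ and the second if $t_i=S$. If the schedule is empty or $t_k<S$, finish with~\eqref{eq:avg}.

By (H2)(i) and the continuity of the two flows, there is a function $\omega_1(\eta)$, tending to zero with $\eta$, such that $\|X_\eps-\xi_{x,\sigma}\|\le\omega_1(\eta)$ on the resulting event, and this event has probability at least $\eps^{\cost(x,\sigma)+\omega_1(\eta)+o(1)}$. As $\eta$ is arbitrary, the lower bound for open sets follows.
\end{proof}

\subsection{Proof of the exact asymptotics}\label{sub:sharp}

Here $\alpha$ is constant and (H4) holds. Let $s_i$ be the starting time and $u_i\in[\delta,\infty]$ the duration of the $i$-th long cycle.

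\begin{lemma}\label{lem:law}
The measures $\eps^{-k(\alpha-1)}\cP(s_k<S,\ (s_i,u_i)_{i\le k}\in\cdot\,)$ converge weakly to the restriction of $\pi_k$ to $\{\min_iu_i>\delta\}$.
\end{lemma}

\begin{proof}
Let $k=1$. Take $u\ge\delta$ and a continuous compactly supported function $\chi$ on $[0,\infty)$. Then
\[
\E(\chi(s_1);u_1>u)=\sum_j\E\Big(1_{\{\text{first $j$ cycles short}\}}\,\chi(\eps n_j)\,\cP(\eps\varphi_{j+1}>u\mid\cF_j)\Big).
\]
There are $O(1/\eps)$ nonzero terms, and each conditional probability is $O(\eps^\alpha)$. So changing the summands on events of probability $o(1)$ changes the sum by $o(\eps^{\alpha-1})$. By~\eqref{eq:avg} and (H4)(i), the sum equals $\eps^{\alpha-1}(\Sigma+o(1))$, where
\[
\Sigma=\eps\,\E\sum_j\tilde\chi(\eps n_j)p_j,\qquad\tilde\chi(t)=\chi(t)B(\bar\Phi^tx,u)^{-\alpha} .
\]
The same count shows that for each $\eta>0$,
\begin{equation}\label{eq:start}
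\cP\big(s_1<S,\ |X_\eps(s_1)-\bar\Phi^{s_1}x|>\eta\big)=o(\eps^{\alpha-1}).
\end{equation}

Fix $q$. Since $\tilde\chi$ is uniformly continuous and $\E(n_{j+q}-n_j)\ll q$, replacing $p_j$ by $p_{j+q}$ changes $\Sigma$ by $o(1)$. Now apply (H4)(ii) conditionally on $\cF_j$. Up to an error that vanishes as $\eps\to0$ and then $q\to\infty$, $\Sigma$ is the expectation of
\[
\sum_j\tilde\chi(\eps n_j)\,\kappa(\hat x_j)\,\eps\varphi_{j+q+1}.
\]
By~\eqref{eq:avg}, which holds for every $\delta$, this Riemann sum converges in probability to $\int\tilde\chi(t)\kappa(\bar\Phi^tx)\,dt$. It is bounded in $L^r$ for $1<r<\alpha$, so its expectation converges too. This proves the case $k=1$.

We continue by induction. The limit measures give no mass to $\{s_k=S\}$, so the statement for $k-1$ also holds with horizons $S_\eps\to S\ge0$. By~\eqref{eq:start} and (H2)(i), off an event of probability $o(\eps^{\alpha-1})$, the standard measure at the end of the first long cycle has base point $\Phi^{u_1}\bar\Phi^{s_1}x+o(1)$ whenever $s_1+u_1<S$. Apply the statement for $k-1$ to this measure, with horizon $S-s_1-u_1$. The normalised conditional expectations of a continuous test function are bounded, by Lemma~\ref{lem:shadow}(i), and converge uniformly in $(s_1,u_1)$ to a continuous limit. Integrating against the normalised law of $(s_1,u_1)$ gives the statement for $k$.
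\end{proof}

\begin{proof}[Proof of the conclusion of Theorem~\ref{thm:sharp}]
Let $\cA^\eta$ be the closed $\eta$-neighbourhood of $\cA$, and let $\cA_\eta$ be the set of points at distance more than $\eta$ from its complement. For small $\eta$, the set $\cA^\eta$ is at positive distance from $\cS_{k-1}$. By Lemma~\ref{lem:cont}, deleting a very short interval hardly moves a path. So a schedule with $k$ intervals whose path lies in $\cA^\eta$ has all its lengths bounded below, and $\nu_k(\cA^\eta)<\infty$.

Apply Lemma~\ref{lem:shadow} with $R>k(\alpha-1)$. Up to $o(\eps^{k(\alpha-1)})$, we may assume that at most $k$ long cycles start before $S$ and that $\|X_\eps-\xi_{x,\sigma_\eps}\|\le\eta$. Then $X_\eps\in\cA$ follows from $\xi_{x,\sigma_\eps}\in\cA_\eta$, and it implies $\xi_{x,\sigma_\eps}\in\cA^\eta$, which forces $s_k<S$. By Lemma~\ref{lem:law}, all limit points of $\eps^{-k(\alpha-1)}\cP(X_\eps\in\cA)$ lie between $\pi_k(\xi\in\cA_\eta,\ \min_iu_i>\delta)$ and $\nu_k(\cA^\eta)$. Let $\delta\to0$ and then $\eta\to0$.
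\end{proof}

\subsection{Proof of the exit time estimates}\label{sub:exit}

\begin{proof}[Proof of the conclusion of Theorem~\ref{thm:exit}(i)]
By compactness there are $L,c>0$ such that every laminar trajectory starting close enough to $\overline D$ reaches distance $c$ from $\overline D$ within time $L$. By (H2)(i), every cycle completed before $\tau_\eps$ has duration at most $L$. So we can restart from a standard measure after each such cycle.

\emph{The exit is not too early.} Let $\cC_S$ be the closed set of paths $\xi$ on $[0,3S]$ such that $\xi([0,t])\subset\overline D$ and $\xi(t)\in\partial D$ for some $t\ge S$. We claim that for large $S$,
\begin{equation}\label{eq:CS}
I_{\xi(0)}(\xi)\ge V-\eta/3\quad\text{for all }\xi\in\cC_S .
\end{equation}
If not, take counterexamples with $S\to\infty$ and stop them at the times $t$. They have boundedly many laminar intervals, each of length at most $L$. Pass to a subsequence along which the lengths of all laminar and averaged stretches converge in $[0,\infty]$. At least one averaged stretch becomes infinite. Restart each path one time unit before the end of the last such stretch. The new initial points converge to $x_*$, because $\overline D$ is a compact subset of the basin. By Lemma~\ref{lem:lsc}, there is a limit path from $x_*$ to $\partial D$ of cost at most $V-\eta/3$. This contradicts the definition of $V$.

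Fix $S\ge L$ satisfying~\eqref{eq:CS}. If $\tau_\eps\in[(j+2)S,(j+3)S]$, then the path restarted at the first time $\eps n_k\ge jS$ belongs to $\cC_S$. By the large deviation upper bound, this has probability at most $\eps^{V-\eta/2}$, uniformly in $j\ge0$. Also $\cP(\tau_\eps\le2S)\to0$ by~\eqref{eq:avg}. Summing over $j\le\eps^{-V+\eta}/S$ gives $\cP(\tau_\eps<\eps^{-V+\eta})\to0$.

\emph{The exit is not too late.} Choose a path from $x_*$ to the exterior of $\overline D$ of cost less than $V'+\eta/3$, and put a long averaged stretch in front of its schedule. We obtain $S,c'>0$ such that from every point of $\overline D$ there is a path of cost less than $V'+\eta/2$ whose endpoint at time $S$ is at distance more than $c'$ from $\overline D$. By the large deviation lower bound,
\begin{equation}\label{eq:trial}
\cP\big(\operatorname{dist}(X_\eps(S),\overline D)>c'\big)\ge\eps^{V'+2\eta/3}
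\end{equation}
for all standard measures based within $o(1)$ of $\overline D$.

Let $k_j$ be the first $k$ with $\eps n_k\ge j(S+L)$. Let $G_j$ be the union of the atoms of $\cF_{k_j}$ that contain an orbit with $\tau_\eps>\eps n_{k_j}$. Then $G_{j+1}\subset G_j$. On $G_j$ we have $\eps n_{k_j}\le j(S+L)+L$, and by (H2)(i) the slow path stays within $o(1)$ of $\overline D$ up to time $\eps n_{k_j}$. So~\eqref{eq:trial}, applied at $k_j$, gives $\cP(G_{j+1})\le(1-\eps^{V'+2\eta/3})\cP(G_j)$. Since $\{\tau_\eps>j(S+L)+L\}\subset G_j$, we conclude that $\cP(\tau_\eps>\eps^{-V'-\eta})\to0$.
\end{proof}

\begin{proof}[Proof of the conclusion of Theorem~\ref{thm:exit}(ii)]
Let $u>0$ be such that $\Phi^{[0,u]}x_*$ lies in the basin of $x_*$. This holds for $u\le u_*$ and for $u$ slightly larger. Let $\theta_u$ be the starting time of the first cycle of duration above $u$, and put $\Gamma(u)=\kappa(x_*)B(x_*,u)^{-\alpha}$. We prove that
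\begin{itemize}
\item[(a)] $\eps^{\alpha-1}\theta_u$ converges in distribution to the exponential law with rate $\Gamma(u)$;
\item[(b)] $X_\eps(\theta_u)\to x_*$ in probability;
\item[(c)] $\cP(\tau_\eps<\theta_u)\to0$ if $u<u_*$.
\end{itemize}
For $u>u_*$, (b) and (H2)(i) give $\cP(\tau_\eps\le\theta_u+u)\to1$. So the result follows by letting $u\to u_*$ from both sides.

Fix $\eta>0$. Let $U$ be a closed ball centred at $x_*$, and let $U^+=\bigcup_{t\ge0}\bar\Phi^tU$. Take $U$ so small that $|z-x_*|\le\eta$ and $|\kappa(z)B(z,u)^{-\alpha}-\Gamma(u)|\le\eta$ for $z\in U^+$, and that the compact set $\cK=\Phi^{[0,u]}U^+$ lies in the basin, and in $D$ if $u<u_*$. Choose $S\ge1$ so that $\bar\Phi^t\cK$ lies in the concentric ball of half the radius for all $t\ge S$. Choose $\delta<\min\{\eta,u,1\}$ as in Lemma~\ref{lem:shadow}(ii), with horizon $2S+u+1$, exponent $R=\alpha$, and a tolerance as small as is needed below.

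By~\eqref{eq:avg}, with probability tending to one the base point enters $U$ in bounded time, with no exit and no long cycle. From then on we run successive trials, each starting from a standard measure based in $U$. Measure time from the start of the trial.
\begin{itemize}
\item If no long cycle starts before $S$, the trial ends at the first $\eps n_k\ge S$.
\item If the first long cycle starts before $S$ and has duration at most $u$, the trial ends at the first $\eps n_k\ge2S+u$.
\item If the first long cycle starts before $S$ and has duration above $u$, the trial is a success, and we stop.
\end{itemize}
By Lemma~\ref{lem:law}, the conditional probability of success is $\eps^{\alpha-1}S(\Gamma(u)+O(\eta))$.

By Lemma~\ref{lem:shadow}, off an event of conditional probability $o(\eps^{\alpha-1})$, a trial contains at most one long cycle and its path is close to the path of its schedule. In that case an unsuccessful trial ends with base point in $U$, and in a successful trial $|X_\eps(\theta_u)-x_*|\le2\eta$. Moreover, before $\theta_u$ the path stays close to the compact set $\bigcup_{t\ge0}\bar\Phi^t\cK$, which lies in $D$ if $u<u_*$.

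With probability tending to one, none of the first $O(\eps^{1-\alpha})$ trials is exceptional. So the number $N$ of trials satisfies $\cP(N>t\eps^{1-\alpha})=e^{-tS(\Gamma(u)+O(\eta))}+o(1)$ for each $t$. The number of trials containing a long cycle is tight, and each of them has bounded duration up to $\theta_u$. The others last between $S$ and $S+\delta$. Since $\eta$ is arbitrary, (a)--(c) follow.
\end{proof}

This completes the proof of Theorem~\ref{thm:abs}.

\section{Applications}

\subsection{Fully coupled intermittent maps}\label{sub:int}

Assume (T1) and (T2). Let $r$ be the least $j\ge0$ with $y_j>\frac12$, and set $\varphi=r+1$. So a cycle consists of $r$ uses of the left branch followed by one use of the right branch.

A $C^2$ curve $g:(0,1]\to\R^d$ is \emph{standard} if
\[
|g'|\le\eps^{2/3},\qquad|g''|\le\eps^{1/3}.
\]
A probability density $\rho$ on $(0,1]$ is \emph{standard} if $\log\rho$ is $K$-Lipschitz, where $K$ is fixed below. A standard measure is the law of $(g(y),y)$, where $g$ is standard and $y$ has a standard density $\rho$. Its base point is $g(1)$ and its weight is $\rho(0)$. Note that $e^{-K}\le\rho\le e^K$.

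\begin{prop}\label{prop:int}
Condition~\eqref{eq:loglip} and hypotheses (H1)--(H3) hold. If $\gamma$ is constant, then (H4) holds with $\kappa$ and $B$ as in the introduction.
\end{prop}

Theorems~\ref{thm:LDP}, \ref{thm:sharp} and~\ref{thm:exit} follow from this proposition and Theorem~\ref{thm:abs}, with $g\equiv x$ and $\rho\equiv1$. We prove the proposition in four parts. Constants written $C_L$, and $o(1)$ terms, may depend on $L$; other constants do not.

\subsubsection{One cycle of the coupled system}

On the left branch we use the coordinate $w=\log y$. For $j<r$,
\[
w_{j+1}=w_j+f_j,\qquad f_j=f(x_j,w_j),\qquad f(x,w)=\log\big(1+b(x,y)y^{\gamma(x)}\big).
\]
By (T1), $\partial_y(by^\gamma)\asymp y^{\gamma-1}$. Hence $0<f\le\log2$ and
\begin{equation}\label{eq:f}
f\asymp\partial_wf\asymp y^{\gamma(x)},\quad\partial_wf=\gamma(x)f+O(fy^{\gamma_-}),\quad|\partial_x^i\partial_w^jf|\ll|w|^if\quad(i+j\le2).
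\end{equation}
For $\vartheta\in[\gamma_-,\gamma_+]$ and $j<r$ we get
\begin{equation}\label{eq:inc}
y_j^{-\vartheta}-y_{j+1}^{-\vartheta}=y_j^{-\vartheta}(1-e^{-\vartheta f_j})\asymp y_j^{\gamma(x_j)-\vartheta}.
\end{equation}
Taking $\vartheta=\gamma_\pm$ shows that $r$ is finite and that
\begin{equation}\label{eq:y}
(r-j+1)^{-\alpha_+}\ll y_j\ll(r-j+1)^{-\alpha_-},\qquad0\le j\le r.
\end{equation}
Comparison with $\int e^{\beta w}\,dw$ gives $\sum_{i<j}f_iy_i^\beta\le y_j^\beta/\beta$ for any $\beta>0$. From now on $\beta=1-\gamma_+$. Then $y_i\ll f_iy_i^\beta$, so
\begin{equation}\label{eq:sum}
\sum_{i<j}y_i\ll\sum_{i<j}f_iy_i^\beta\ll y_j^\beta,\qquad j\le r.
\end{equation}

The tail bound in (H1) follows from~\eqref{eq:y}. Since $a(x,y)=a_0(x)+O(y)$ and $\sum_{i\le r}y_i\ll1$, Gronwall's inequality gives $|x_j-\Phi^{\eps j}x_0|\le C_L\eps$ for $j\le\min\{\varphi,L/\eps\}$. This proves (H2)(i).

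\begin{lemma}\label{lem:pair}
There are $\theta<1$ and $C_0$, independent of $L$, such that the following holds for small $\eps$. Let $x_0=g(y_0)$ with $g$ standard, and let $\eps m\le L$. Then $\{\varphi>m\}$ is an interval $(0,\bar y_m]$, and the orbit of $\bar y_m$ has $r=m$. The set $\{\varphi=m\}$ is an interval, which $y_0\mapsto y_m$ maps diffeomorphically onto $(0,1]$, and the image of the curve is standard. The inverse $\psi_m$ satisfies $0<\psi_m'\le\theta$, $|(\log\psi_m')'|\le C_0$ and
\begin{equation}\label{eq:psi}
\psi_m'=\frac{y_0}{y_rJ}\prod_{j<r}J_j^{-1},\qquad J\asymp1,\qquad J_j=1+(1+o(1))\,\partial_wf(x_j,w_j).
\end{equation}
\end{lemma}

\begin{proof}
We show by induction on $j\le L/\eps$ that $\{r\ge j\}$ is an interval $(0,\bar y_j]$, that $y_0\mapsto w_j$ is an increasing $C^2$ diffeomorphism of it onto $(-\infty,0]$, and that the image curve $x_j=G_j(w_j)$ has derivatives $U_j=G_j'(w_j)$ and $W_j=G_j''(w_j)$ satisfying
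\begin{equation}\label{eq:UW}
|U_j|\le e^{C\eps j}\eps^{2/3}y_0+C_L\eps\,y_j^\beta,\qquad
|W_j|\le e^{C\eps j}\eps^{1/3}y_0^2+C_L\eps^{2/3}y_j^\beta .
\end{equation}
For $j=0$ we have $U_0=g'y_0$ and $W_0=g''y_0^2+g'y_0$.

Assume the claim up to $j$, and let $i\le j$. As $y_0\le y_i\le y_i^\beta$, we have $(1+|w_i|)(|U_i|+|W_i|)=o(1)$. Let $J_i$ be the derivative of $w\mapsto w+f(G_i(w),w)$ on $w\le-\log2$. By~\eqref{eq:f},
\begin{equation}\label{eq:J}
J_i=1+(1+o(1))\partial_wf>1,\qquad|J_i'|\ll f_i\ll J_i-1 .
\end{equation}
Since $T_x(\frac12)=1$ for all $x$, this map is a diffeomorphism from $(-\infty,-\log2]$ onto $(-\infty,0]$. Differentiating $G_{i+1}(w_{i+1})=G_i(w_i)+\eps a(G_i(w_i),e^{w_i})$ twice gives
\begin{align*}
J_iU_{i+1}&=U_i+O\big(\eps(|U_i|+y_i)\big),\\
J_i^2W_{i+1}+J_i'U_{i+1}&=W_i+O\big(\eps(|W_i|+|U_i|^2+y_i)\big).
\end{align*}
Therefore
\begin{align*}
|U_{i+1}|&\le(1+C\eps)|U_i|+C\eps y_i,\\
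|W_{i+1}|&\le(1+C\eps)|W_i|+C\eps(|U_i|^2+y_i)+Cf_i|U_{i+1}| .
\end{align*}
For small $\eps$, the constants here do not depend on those in~\eqref{eq:UW}. Summing the first inequality with~\eqref{eq:sum} gives the first bound in~\eqref{eq:UW} at $j+1$. In particular $|U_i|\le C_L\eps^{2/3}y_i^\beta$ for $i\le j+1$. Insert this into the second inequality, and use $y_{i+1}\le2y_i$, $\eps j\le L$ and~\eqref{eq:sum}. This gives the second bound, and completes the induction.

Now let $r=m-1$, and write the curve over $y_r\in(\frac12,1]$ as $x_r=\tilde g(y_r)$. Then $\tilde g'=U_r/y_r$ and $\tilde g''=(W_r-U_r)/y_r^2$. By~\eqref{eq:y}, $y_0/y_r\le\min\{1,Cm^{-\alpha_-}\}$. So $e^{C\eps r}y_0/y_r\le1+o(1)$ uniformly for $\eps m\le L$, and
\[
|\tilde g'|\le(1+o(1))\eps^{2/3},\qquad|\tilde g''|\le(1+o(1))\eps^{1/3}.
\]
The map $y\mapsto T_{\tilde g(y)}(y)$ takes $(\frac12,1]$ onto $(0,1]$. Its derivative $J$ satisfies $\lambda-o(1)\le J\ll1$ and $J'=O(1)$. The new curve $g_*$ satisfies
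\[
Jg_*'=\tilde g'+O(\eps),\qquad J^2g_*''+J'g_*'=\tilde g''+O(\eps).
\]
Since $\lambda>1$, it is standard for small $\eps$.

Formula~\eqref{eq:psi} is the chain rule, and it gives $\psi_m'\le\theta:=2/(1+\lambda)$. Finally, $dw_j/dw_r=\prod_{j\le i<r}J_i^{-1}$. By~\eqref{eq:J},
\[
\Big|\frac d{dw_r}\sum_{j<r}\log J_j\Big|\ll\sum_{j<r}(J_j-1)\prod_{j\le i<r}J_i^{-1}\le1,
\]
because the sum telescopes. The logarithms of the other factors in~\eqref{eq:psi} also have bounded derivatives, and $dw_r/dy_m\le2$. This gives $C_0$.
\end{proof}

Fix $K=C_0/(1-\theta)$. The density of $y_m$ given $\varphi=m$ is proportional to $(\rho\circ\psi_m)\psi_m'$. Its logarithm has Lipschitz constant at most $\theta K+C_0=K$. This completes the proof of (H1).

\subsubsection{The probability of a long cycle}

\begin{lemma}\label{lem:long}
Consider an orbit as in Lemma~\ref{lem:pair} with $u=\eps r\in[\delta,L]$. Write $x=g(1)$, $A=A(x,u)$ and $\alpha_*=\alpha(\Phi^ux)$. Then, uniformly,
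\[
y_0=\eps^{A+o(1)},\qquad\prod_{j<r}J_j^{-1}=\eps^{1+\log(A/\alpha_*)+o(1)} .
\]
\end{lemma}

\begin{proof}
Write $y_j=\eps^{e_j}$ and $A_j=\max_{\eps j\le t\le u}\alpha(\Phi^tx)$. Fix $\eta\in(0,\delta)$. We claim that
\begin{equation}\label{eq:ej}
e_j\le A_j+o(1)\ \text{ for all }j<r,\qquad e_j\ge A_j-o(1)\ \text{ for }\eps j\le u-\eta .
\end{equation}
For the first bound take $\vartheta=\min_{j\le i<r}\gamma(x_i)$, so that $1/\vartheta=A_j+o(1)$ by (H2)(i). Summing~\eqref{eq:inc} gives $y_j^{-\vartheta}\le C_L/\eps$.

For the second bound let $0<\eta'\le\eta/2$. There is a run of $\lfloor\eta'/\eps\rfloor$ consecutive indices $i\in[j,r)$ with $\alpha(x_i)\ge A_j-C\eta'$. Let $\vartheta$ be the maximum of $\gamma(x_i)$ on this run. Summing~\eqref{eq:inc} over the run, and using that $y_i$ increases, gives $y_j^{-\vartheta}\gg\eta'/\eps$. So $e_j\ge A_j-C\eta'-o(1)$, and $\eta'$ is arbitrary. This proves~\eqref{eq:ej}, and $j=0$ gives the first assertion.

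We have $\sum_jf_j=w_r-w_0\ll\ell$ and $\sum_jf_jy_j^{\gamma_-}\ll1$. By~\eqref{eq:f} and~\eqref{eq:J},
\begin{equation}\label{eq:Riem}
\frac1\ell\sum_{j<r}\log J_j=\frac1\ell\sum_{j<r}\gamma(x_j)f_j+o(1)=\sum_{j<r}\frac{e_j-e_{j+1}}{\alpha(x_j)}+o(1).
\end{equation}
We split the indices into three classes.
\begin{itemize}
\item Suppose $\eps j\le u-\eta$ and $e_j>\alpha(x_j)+\eta$. Then $f_j\ll\eps^{e_j/\alpha(x_j)}\le\eps^{1+\eta/\alpha_+}$. There are at most $L/\eps$ indices, so the sum of $e_j-e_{j+1}$ over this class is $o(1)$.
\item Suppose $\eps j\le u-\eta$ and $e_j\le\alpha(x_j)+\eta$. By~\eqref{eq:ej}, $e_j\ge\max\{\alpha(x_j),\alpha_*\}-o(1)$. So $\alpha(x_j)=\max\{e_j,\alpha_*\}+O(\eta)$.
\item Suppose $\eps j>u-\eta$. Then $\alpha(x_j)=\alpha_*+O(\eta)$, and $e_j\le\alpha_*+O(\eta)$ by~\eqref{eq:ej}. Again $\alpha(x_j)=\max\{e_j,\alpha_*\}+O(\eta)$.
\end{itemize}
The sequence $e_j$ decreases from $A+o(1)$ to $o(1)$ in steps of size $O(1/\ell)$. Up to $O(\eta)+o(1)$, the right side of~\eqref{eq:Riem} is therefore a Riemann sum for
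\[
\int_0^A\frac{de}{\max\{e,\alpha_*\}}=1+\log\frac A{\alpha_*} .
\]
Let $\eta\to0$.
\end{proof}

We have $\cP(\varphi>m)\asymp\bar y_m$ and $\cP(\varphi=m)\asymp\int_0^1\psi_m'$. So Lemma~\ref{lem:long} and~\eqref{eq:psi} give (H2)(ii).

If $\gamma$ is constant, then $y_j^{-\gamma}-y_{j+1}^{-\gamma}=\gamma b(x_j,0)+O(y_j^\gamma)$. Sum this along the orbit of $\bar y_m$, using~\eqref{eq:y} and (H2)(i). We get $\eps\,\bar y_m^{-\gamma}=B(x_\cP,\eps m)+o(1)$. Since $\cP(\varphi>m)=\rho(0)\bar y_m(1+O(\bar y_m))$, this proves (H4)(i).

\subsubsection{The frozen maps}

Let $\varphi_x$ be the cycle length for the map $T_x$, and let $F_x=T_x^{\varphi_x}$. The proof of Lemma~\ref{lem:pair}, with $\eps=0$ and $g\equiv x$, applies for every $m$. So $F_x$ has full inverse branches $\psi_{x,m}$ with $\psi_{x,m}'\le\theta$ and $|(\log\psi_{x,m}')'|\le C_0$. Its transfer operator $P_xv=\sum_m(v\circ\psi_{x,m})\psi_{x,m}'$ preserves standard densities. We use the following uniform version of a classical result, see~\cite[Section~2]{KKM19}.

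\begin{fact}\label{fact:gap}
There are $C>0$ and $\theta_1<1$, depending only on $\theta$ and $C_0$, such that $\|P_x^kv\|_\Lip\le C\theta_1^k\|v\|_\Lip$ for all $k\ge0$ and all Lipschitz $v$ with $\int v\,dy=0$.
\end{fact}

Hence $P_x$ fixes a standard density $h_x$, and $\|P_x^k\rho-h_x\|\ll\theta_1^k$ for all standard $\rho$. With $\bar\varphi(x)=\int\varphi_xh_x\,dy$, the invariant measure of $T_x$ is
\begin{equation}\label{eq:mu}
\mu_x=\frac1{\bar\varphi(x)}\sum_{j\ge0}(T_x^j)_*\big(1_{\{\varphi_x>j\}}h_x\,dy\big).
\end{equation}
The right branch carries the restriction of $\mu_x$ to $(\frac12,1]$ to the measure with density $h_x/\bar\varphi(x)$. Thus $\kappa(x)=h_x(0)/\bar\varphi(x)$.

For the family of~\cite{LSV}, the next lemma also follows from linear response~\cite{Kor}.

\begin{lemma}\label{lem:loglip}
The functions $\bar a$ and $\kappa$ satisfy~\eqref{eq:loglip}.
\end{lemma}

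\begin{proof}
Fix $m$ and $z$, and regard the $T_x$-orbit of $y_0=\psi_{x,m}(z)$ as a function of $x$. Then $|\partial_xw_r|\ll1$ and $\partial_xw_j=(\partial_xw_{j+1}-\partial_xf)/J_j$, where $|\partial_xf|\ll|w_j|(J_j-1)$. Backward induction gives $|\partial_xw_j|\ll1+|w_j|$. Hence $|\partial_xy_j|\ll1$ and $|\partial_x\log J_j|\ll(1+|w_j|)f_j$. By~\eqref{eq:psi} and~\eqref{eq:y},
\[
|\partial_x\psi_{x,m}'|\ll(1+|w_0|)^2\psi_{x,m}'\ll\log^2(m+1)\,\psi_{x,m}' .
\]
Also $\psi_{x,m}'\asymp\Leb(\varphi_x=m)$, so $\sum_mm\log^2(m+1)\psi_{x,m}'\ll1$ by the tail bound. It follows that $\|P_xv-P_{x'}v\|\ll|x-x'|\,\|v\|_\Lip$.

The operators $P_x^i$ are uniformly bounded in the supremum norm, and
\[
h_x-h_{x'}=P_x^k(h_x-h_{x'})+\sum_{i<k}P_x^i(P_x-P_{x'})h_{x'} .
\]
So $\|h_x-h_{x'}\|\ll\theta_1^k+k|x-x'|$ for all $k$. Choosing $k$ optimally gives $\|h_x-h_{x'}\|\ll\omega(|x-x'|)$. Finally, by~\eqref{eq:mu},
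\[
\bar\varphi(x)\bar a(x)=\sum_m\int_0^1\Big(\sum_{j<m}a(x,y_j)\Big)h_x(\psi_{x,m}z)\,\psi_{x,m}'(z)\,dz .
\]
The inner sum and its $x$-derivative are $O(m)$. The bounds above therefore show that $\bar\varphi\bar a$ has modulus of continuity $O(\omega)$. The same applies to $\bar\varphi$, and $1\le\bar\varphi\ll1$.
\end{proof}

\subsubsection{Verification of (H3) and (H4)(ii)}

Let $x=x_\cP$, and fix a word $\mathbf m=(m_1,\dots,m_q)$. Parametrise the corresponding cylinder by $z=y_{n_q}\in(0,1]$, and write $y_0=\psi_{\mathbf m}(z)$. Only boundedly many iterates are involved, and along them $x_j=x+o(1)$ and $dx_j/dy_j=o(1)$. So, as $\eps\to0$, the functions $y_j(z)$ and $\psi_{\mathbf m}'(z)$ differ by $o(1)$ from those of the frozen map $F_x$, uniformly in $z$ and $\cP$.

Let $\Delta_x(y)=\sum_{j<\varphi_x(y)}(a(x,T_x^jy)-\bar a(x))$. Then $|\Delta_x|\ll\varphi_x$, and $\int\Delta_xh_x\,dy=0$ by~\eqref{eq:mu}. Along a frozen cycle $dy_j/dz\le2y_j$, so by~\eqref{eq:sum} the functions $\Delta_x\circ\psi_{x,m}$ have uniformly bounded Lipschitz constants. Hence $\Sigma_q=\sum_{i<q}\Delta_x\circ F_x^i$ has oscillation $O(1)$ on each $q$-cylinder of $F_x$. By the previous paragraph, the left side of (H3) is at most
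\[
C\int|\Sigma_q|h_x\,dy+C+o(1),
\]
with $C$ independent of $q$ and $M$.

Let $\Delta'$ be $\Delta_x1_{\{\varphi_x\le N\}}$ minus its mean with respect to $h_x\,dy$. Then $P_x(\Delta'h_x)$ has integral zero and Lipschitz norm $O_N(1)$. By Fact~\ref{fact:gap}, the correlations of $\Delta'$ decay exponentially, so its ergodic sums have $L^2$ norm $O_N(\sqrt q)$. The remainder $\Delta_x-\Delta'$ has $L^1$ norm $O(N^{1-\alpha_-})$. Therefore
\[
\int|\Sigma_q|h_x\,dy\le C_N\sqrt q+CN^{1-\alpha_-}q,
\]
uniformly in $x$. Taking $N$ and then $q$ large proves (H3).

For (H4)(ii), note that $\E p_q=\sum_{\mathbf m}\rho(\psi_{\mathbf m}(0))\psi_{\mathbf m}'(0)$, where the sum is over the words with all $\eps m_i\le L$. By the tail bound, for fixed $q$ the words containing a letter above $M$ contribute an amount to $\E p_q$ and to $\E\varphi_{q+1}$ that tends to zero as $M\to\infty$, uniformly in $\eps$ and $\cP$. The same is true for the frozen map. Hence
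\[
\E p_q=(P_x^q\rho)(0)+o(1),\qquad\E\varphi_{q+1}=\int\varphi_x\,P_x^q\rho\,dy+o(1).
\]
As $q\to\infty$, the main terms converge uniformly to $h_x(0)$ and $\bar\varphi(x)$. Since $\kappa(x)=h_x(0)/\bar\varphi(x)$, this proves (H4)(ii), and completes the proof of Proposition~\ref{prop:int}.

\subsection{Ergodic sums of an intermittent map}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
A uniformly small change of $v$ changes $v_n/n$ uniformly little, and the claimed limits are continuous in $u$. So we may assume that $v$ is $C^2$. Take $a(x,y)=v(y)$, $x=0$, $\eps=1/n$ and $S=1$. Then $\bar a=0$, $a_0=v(0)$ and $X_\eps(1)=v_n/n$.

The set $\cA=\{\xi:\xi(1)>uv(0)\}$ is at positive distance from $\cS_0=\{0\}$. A path with one laminar interval lies in $\cA$ exactly when $u_1>u$ and $s_1<1-u$. Thus $\nu_1(\cA)=c_Tu^{-\alpha}(1-u)$ and $\nu_1(\partial\cA)=0$. Theorem~\ref{thm:abs} gives the first assertion, uniformly over all standard densities.

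For the second assertion, the computation proving (H4)(i) gives $\int_{\{\varphi>m\}}h\,dy\sim h(0)(\gamma b(0)m)^{-\alpha}$. By~\eqref{eq:mu},
\[
\mu(\varphi>m)=\frac1{\bar\varphi}\sum_{j\ge m}\int_{\{\varphi>j\}}h\,dy\sim\frac{c_T}{\alpha-1}\,m^{1-\alpha}.
\]
Also by~\eqref{eq:mu}, the law of $T^my$ under $\mu(\,\cdot\mid\varphi=m)$ is a mixture of standard densities. Fix a small $\delta<u$.

The set $\{\varphi>\delta n\}$ has measure $O(n^{1-\alpha})$. On it, by~\eqref{eq:sum} and~\eqref{eq:avg}, $v_n/n-v(0)\min\{\varphi/n,1\}\to0$ in conditional probability. So this set contributes $(1+o(1))\mu(\varphi>un)$.

On $\{\varphi=m\}$ with $m\le\delta n$, we have $|v_n-v_n\circ T^m|\le2m\|v\|$. So the conditional probability of $v_n>uv(0)n$ is $O(n^{1-\alpha})$ uniformly in $m$, and for fixed $m$ it is asymptotic to $c_Tu^{-\alpha}(1-u)n^{1-\alpha}$. Sum over $m$ by dominated convergence, and add the two contributions.
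\end{proof}

\end{document}
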